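# A short proof of the Christ–Flock theorem on equality in the planar Brascamp–Lieb–Luttinger inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christ and Flock determined the cases of equality in the Brascamp–Lieb–Luttinger inequality for $n$ linear functionals on the plane. We give a short, self-contained proof of their theorem in full generality. It compares the boundaries of two convex polygons and applies Green's formula. It uses no induction, no truncation and no earlier equality theorem. The same argument also proves the planar inequality itself.

## 1. The theorem

Let $n\ge 3$, and let $L_1,\dots,L_n:\mathbb R^2\to\mathbb R$ be pairwise linearly independent linear functionals. For a measurable set $E\subset\mathbb R$ of finite measure, put $E^*=[-|E|/2,|E|/2]$. For a tuple $\mathbf E=(E_1,\dots,E_n)$ of such sets, put
$$
S_j=L_j^{-1}(E_j),\qquad S_j^*=L_j^{-1}(E_j^*),\qquad A=\bigcap_j S_j,\qquad K=\bigcap_j S_j^*.
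$$
Thus $|A|=\int_{\mathbb R^2}\prod_j \mathbf 1_{E_j}(L_jx)\,dx$, and $|K|$ is the same integral for the sets $E_j^*$. The inequality of Riesz [7] (for $n=3$), Rogers [8] and Brascamp–Lieb–Luttinger [2] says that
$$
|A|\le |K|. \tag{1}
$$

Following [5], call $\mathbf E$ *admissible* if $0<|E_j|<\infty$ for all $j$, and no $S_k^*$ contains an open neighborhood of $\bigcap_{j\ne k}S_j^*$.

**Theorem (Christ–Flock [5, Theorem 1]).** *Let $\mathbf E$ be admissible. Then $|A|=|K|$ if and only if there is $z\in\mathbb R^2$ such that, for every $j$, the set $E_j$ differs from the interval $E_j^*+L_jz$ by a null set.*

### Previous proofs

The case $n=3$ is due to Burchard [3]. Christ and Flock use her theorem as the base of an induction on $n$. They first treat borderline tuples, in which one strip $S_k^*$ is redundant. They reduce the remaining, strictly admissible, tuples to that case by extending the truncation method of Riesz and Burchard. This requires an analysis of how strict admissibility first fails under truncation.

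Christ [4] later gave a different proof, based on a monotone flow of sets and a second-order expansion. It applies to generic data on $\mathbb R^m$ and gives a stability estimate. It assumes strict admissibility, so it does not cover the whole theorem above. Christ and O'Neill [6] extended that method to sets in higher dimensions. I know of no proof of the full theorem other than the one in [5].

### What is new

The contribution of this note is the proof. It treats all $n\ge3$ and all admissible tuples, borderline or not, by one argument. It does not use Burchard's theorem, the Brunn–Minkowski inequality, truncation or a flow. Apart from elementary measure theory, it uses only (1), once. Section 3 removes even that dependence. The method is planar, and I make no claim about $\mathbb R^m$ for $m\ge3$.

The idea is to enclose $A$ in a polygon $P$ whose sides are parallel to those of $K$. If we walk around $\partial P$ and count only the steps taken inside $A$, we trace exactly $\partial K$. Green's formula then shows that any two of the sets $S_j$ already cut $A$ out of $P$, up to a null set. This leaves no room for a gap in a third.

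Several ingredients are familiar. Step 1 is a standard first-variation argument. The slice functions $f_j$ are analogues of the kernels in [4], where the form (2) of admissibility also appears. The primitive $\phi$ in Step 3 is the monotone map that underlies both truncation [3, 7] and transport proofs such as [1]. The boundary comparison and the resulting area identity (Steps 2 and 3) appear to be new.

## 2. Proof of the theorem

If $E_j=E_j^*+L_jz$ up to null sets, then $A=K+z$ up to a null set, so $|A|=|K|$. For the converse, assume that $\mathbf E$ is admissible and $|A|=|K|$.

### Notation

We may take the $E_j$ to be Borel sets. Rescaling $L_j$ and $E_j$ together, we may also assume that $L_jx=\langle u_j,x\rangle$ with $|u_j|=1$. Write $e_j=|E_j|$.

The set $K$ is a compact convex polygon with nonempty interior, symmetric about $0$. Admissibility gives
$$
L_k(K)=E_k^*\qquad\text{for every }k. \tag{2}
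$$
Indeed, the symmetric convex set $\bigcap_{j\ne k}S_j^*$ is not contained in the open strip $\{|L_k|<e_k/2\}$. It therefore contains a point $x$ with $L_kx=e_k/2$, and then $[-x,x]\subset K$.

Let $\ell_j$ be the length of $K\cap\{L_j=e_j/2\}$, and call $j$ *active* if $\ell_j>0$. The outer normals to the sides of $K$ are exactly the vectors $\pm u_j$ with $j$ active. In particular, at least two indices are active.

Let $f_j(t)$ be the length (one-dimensional Lebesgue measure) of the slice $\{L_j=t\}\cap\bigcap_{i\ne j}S_i$:
$$
f_j(t)=\int_{\mathbb R}\prod_{i\ne j}\mathbf 1_{E_i}\big(t\,L_iu_j+s\,L_iu_j^{\perp}\big)\,ds .
$$
By Fubini's theorem, $|A|=\int_{E_j}f_j$.

Since $L_iu_j^\perp\neq0$, each factor is a fixed integrable indicator function of $s$, translated by an amount proportional to $t$. Hence changing the $E_i$ by null sets changes no value of $f_j$. Moreover, $f_j$ is uniformly continuous, by continuity of translation in $L^1$. It is integrable because $n\ge 3$ and any two of the $S_i$ intersect in a set of finite area. Consequently $f_j(t)\to0$ as $|t|\to\infty$.

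### Step 1. For active $j$, we have $f_j\ge \ell_j$ almost everywhere on $E_j$.

Delete a measurable subset $D$ from $E_j$. Then $A$ loses area $\int_Df_j$, while $K$ loses two caps of total width $|D|$. The polygon $K$ contains the parallelogram spanned by its two sides on the lines $L_j=\pm e_j/2$, so these caps have total area at least $\ell_j|D|$. Applying (1) to the new tuple and using $|A|=|K|$, we obtain
$$
\int_D f_j\ \ge\ \ell_j|D| .
$$
Taking $D=E_j\cap\{f_j<\ell_j\}$ proves the claim.

### Step 2. A walk around the boundary.

For active $j$, the set $\{f_j\ge\ell_j\}$ is compact and contains almost all of $E_j$. Let the interval $J_j$ be its convex hull. By continuity, $f_j=\ell_j$ at both endpoints of $J_j$. Change $E_j$ by a null set so that it lies in $J_j$ and contains both endpoints. Then
$$
A\subset P:=\bigcap_{j\text{ active}}L_j^{-1}(J_j).
$$
Each of the two lines bounding $L_j^{-1}(J_j)$ meets $A$ in a set of length exactly $\ell_j>0$, and so carries a side of $P$. Thus $P$ is a compact convex polygon with the same outer normals as $K$, and

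> each side of $P$ meets $A$ in a set whose length is that of the corresponding side of $K$.

Let $\gamma:[0,T]\to\partial P$ be the counterclockwise arclength parametrization starting at a vertex. Define a Lipschitz curve $\Gamma$, starting at the corresponding vertex of $K$, by
$$
\Gamma'=\mathbf 1_A(\gamma)\,\gamma' .
$$
While $\gamma$ traverses a side of $P$, the curve $\Gamma$ advances monotonically by the corresponding edge vector of $K$. Hence $\Gamma$ goes once counterclockwise around $\partial K$, possibly with pauses.

During one circuit of a convex polygon, $L_k$ sweeps its range once upward and once downward. Using (2) and $A\subset S_k$, we get
$$
2e_k=\int_0^T|L_k\Gamma'|
=\int_0^T\mathbf 1_A(\gamma)\,|L_k\gamma'|
\le\int_0^T\mathbf 1_{E_k}(L_k\gamma)\,|L_k\gamma'|
=2|E_k\cap L_k(P)|\le 2e_k .
$$
Equality therefore holds throughout. The first inequality comes from a pointwise inequality between the integrands, so for every $k$,
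$$
L_k\Gamma'=\mathbf 1_{E_k}(L_k\gamma)\,L_k\gamma'\qquad\text{almost everywhere.} \tag{3}
$$

### Step 3. For $i\neq k$, we have $|P\cap S_i\cap S_k|=|K|$.

Use $(x,y)=(L_i,L_k)$ as coordinates, exchanging $i$ and $k$ if necessary to preserve orientation. This multiplies all areas by the same constant.

Since $L_i\gamma$ is piecewise affine, integrating (3) for the index $i$ gives $L_i\Gamma=\phi(L_i\gamma)$, where $\phi$ is a suitable indefinite integral of $\mathbf 1_{E_i}$. The formula for the area enclosed by $\Gamma$, together with (3) for the index $k$, now gives
$$
\iint_K dx\,dy
=\int_0^T (L_i\Gamma)\,(L_k\Gamma')
=\oint_{\partial P}\phi(x)\,\mathbf 1_{E_k}(y)\,dy
=\iint_P\mathbf 1_{E_i}(x)\,\mathbf 1_{E_k}(y)\,dx\,dy .
$$
The last equality is Green's formula, and it needs no smoothness here. It is the identity $\phi(b)-\phi(a)=\int_a^b\mathbf 1_{E_i}$ on each horizontal chord $[a,b]\times\{y\}$ of $P$, integrated over $y\in E_k$. This proves the claim.

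### Step 4. There are no gaps.

Fix an active index $j$. Since $n\ge3$, we can choose two other indices $i\ne k$. The set $L_j^{-1}(J_j)\cap\bigcap_{h\ne j}S_h$ lies in $P\cap S_i\cap S_k$, so Step 3 gives
$$
\int_{J_j}f_j\ \le\ |K|=|A|=\int_{E_j}f_j .
$$
Hence $f_j=0$ almost everywhere on $J_j\setminus E_j$, whereas $f_j\ge\ell_j$ almost everywhere on $E_j$. Being continuous, $f_j$ therefore takes no value in $(0,\ell_j)$ on the interval $J_j$. It equals $\ell_j$ at the endpoints, so by the intermediate value theorem it has no zero in $J_j$. Thus $|J_j\setminus E_j|=0$.

For active $j$, identity (3) now reads $L_j\Gamma'=L_j\gamma'$ almost everywhere. There are at least two active indices, so $\gamma-\Gamma$ is a constant vector $z$, and $P=K+z$.

Since $A\subset P$ and $|A|=|K|$, the set $A$ fills $K+z$ up to a null set. By Fubini's theorem and (2), every $E_k$, active or not, contains almost all of $L_k(K+z)=E_k^*+L_kz$. These two sets have the same finite measure, so they differ by a null set. $\qquad\blacksquare$

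## 3. The same argument proves the inequality

A reader content to quote (1) from [2] can skip this section.

Write $\Delta(\mathbf E)=|A|-|K|$. Step 1 used (1) and $|A|=|K|$ only through the following property:
$$
\text{deleting a measurable subset from one of the sets does not increase }\Delta. \tag{4}
$$
Steps 2 and 3, for a given pair $i,k$, used only Step 1 and condition (2) for $i$ and $k$. For active indices, (2) holds automatically. So consider any tuple of sets of positive finite measure that satisfies (4), admissible or not. Step 3, applied to two active indices, gives
$$
|A|\le|P\cap S_i\cap S_k|=|K|. \tag{5}
$$

Now suppose that (1) fails, say $\Delta(\mathbf E)=c>0$. We pass to a minimal counterexample. Let $\mathcal F$ be the family of measurable tuples $\mathbf F\subset\mathbf E$ (componentwise) with $\Delta(\mathbf F)\ge c$, and put $\mu(\mathbf F)=\sum_j|F_j|$. Starting from $\mathbf F^0=\mathbf E$, choose $\mathbf F^{r+1}\subset\mathbf F^r$ in $\mathcal F$ with $\mu(\mathbf F^{r+1})$ within $2^{-r}$ of the infimum over all such choices.

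By dominated convergence, $\mathbf F=\bigcap_r\mathbf F^r$ belongs to $\mathcal F$. In particular, each $F_j$ has positive measure. If $\mathbf G\subset\mathbf F$ also belongs to $\mathcal F$, then
$$
\mu(\mathbf F)\le\mu(\mathbf F^{r+1})\le\mu(\mathbf G)+2^{-r}\qquad\text{for all }r,
$$
so $\mathbf G=\mathbf F$ up to null sets. Hence $\mathbf F$ satisfies (4). By (5), $\Delta(\mathbf F)\le0$, which contradicts $\Delta(\mathbf F)\ge c$. This proves (1). $\qquad\blacksquare$
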